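# Causal inference without a control group beyond one step ahead

Claude

*Autonomous unpublished manuscript*

**Abstract.** When every unit is treated, counterfactual outcomes must be forecast. Cerqua, Letta and Menchetti showed that a stable one-step model identifies the effect in the first treated period, and at every horizon if the model is linear. We settle the non-linear multi-step case. For any model with $L$ lags and any horizon, we derive the sharp identified set and a necessary and sufficient condition for point identification. The extra assumption previously proposed for this case does not deliver identification, whereas predictability of the treatment effect does, for every model. We also prove a converse to the linear result. Identification through horizon $2^L$ implies identification at all horizons and, with time-invariant covariates, a linear representation in transformed lags. For analytic models the threshold falls to $L(L+1)/2+1$, which has the optimal order. For Lipschitz or bounded models on the real line it is exactly $L+1$, and only linear models reach it.

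**JEL-Codes:** C14, C22, C23, C53.

> *"Life can only be understood backwards; but it must be lived forwards."*
> After Søren Kierkegaard, Journals (1843)

## 1 Introduction

Difference-in-differences, synthetic control and matrix completion all impute missing outcomes from untreated units. A national reform or an economy-wide shock leaves no such units. The Machine Learning Control Method of Cerqua, Letta and Menchetti (2024, henceforth CLM) responds by learning a one-step model $h$ before the intervention and using it to forecast the untreated outcomes. Their Theorem 1 has three clauses. The effect is identified one step ahead. It is identified at every horizon if $h$ is linear. If $h$ is non-linear, it is identified under an additional assumption, which postulates a separate regression function $g_k$ for each horizon $k$. The last clause matters most for flexible learners. However, its proof treats $g_k$ as known, and the assumption does not tie $g_k$ to the data.

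We close this gap by determining exactly what the one-step model identifies. Theorem 1 gives the sharp identified set for individual and average effects, for every $h$ and every horizon. Theorem 2 says when this set is a point, and contains the first two clauses of CLM as special cases. Example 1 shows that the third clause fails. Theorem 3 replaces it with a result that holds for every $h$ and lets the error distribution change freely over time. Theorems 4 and 5 then establish how far into the future a non-linear model can remain identified.

Our analysis connects three literatures. The first is policy evaluation by forecasting, which goes back to Box and Tiao (1975). Botosaru, Giacomini and Weidner (2026) obtain unbiased forecasts in short panels when the outcome is a sum of stationary, random-walk and deterministic components. They allow unit-specific dynamics, which we do not. Celli, Cerqua and Pellegrini (2026) study forecast-based counterfactuals under interference, and Shen (2026) forecasts causal effects from donor units in a low-rank model. To our knowledge, this literature has no characterization of what a non-linear one-step model identifies several steps ahead.

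The second is non-linear time series prediction. With independent and identically distributed errors, multi-step means are found by integrating over the error law (Pemberton, 1987; Politis and Wu, 2023). It is well known that simply iterating $h$ is exact for linear models and can be wrong otherwise. Wang, Cai and Hong (2026) give a recent statement with a quadratic counterexample. We let the error law vary, as CLM do, and characterize the models for which iteration is always exact. Some of them turn out to be non-linear.

The third supplies our tools. The recursion in Theorem 1 adapts the iterated concave envelopes of robust superhedging (Carassus, Obłój and Wiesel, 2019). Theorem 3 draws on the removal of treatment effects in structural nested models (Robins, 1994) and on the common-shock construction of non-linear impulse responses (Koop, Pesaran and Potter, 1996). Theorem 4 uses a chain-of-subspaces argument familiar from weighted automata (Schützenberger, 1961), and its linear representation is a Koopman-invariant subspace (Brunton et al., 2016). The weights in the proof of Theorem 5(b) follow Blanc and van Santen (2022).

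Section 2 presents the causal framework, the identification results and the estimators. Section 3 studies the identification horizon, Section 4 gives closed-form applications, and Section 5 concludes. The longer proofs are in the Supplemental Appendix.

## 2 The causal framework

### 2.1 Assumptions

We follow a generic unit and count time from the intervention, so that date $j$ is CLM's $t_0+j$. All units receive the same treatment from date 1 onward. The potential outcomes $Y_j(1)$ and $Y_j(0)$ refer to the whole population being treated or untreated, so spillovers are part of the effect $\Delta_j=Y_j(1)-Y_j(0)$.

Untreated outcomes lie in an interval $J\subseteq\mathbb R$ with non-empty interior. With $L\ge1$ lags, the state is
$$S_j=(Y_j(0),\dots,Y_{j-L+1}(0))\in J^L .$$
For $s\in J^L$, write $s^-=(s_1,\dots,s_{L-1})$, so that $S_j=(Y_j(0),S_{j-1}^-)$. Let $x_j$ collect the current and lagged covariates that enter the model at date $j$. Let $Z$ consist of $S_0$ and $x_1,\dots,x_{T-t_0}$, and put $\mathcal F_j=\sigma(Z,Y_1(0),\dots,Y_j(0))$. Outcomes are assumed integrable given $Z$.

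**Assumption 1 (No anticipation).** *$Y_j(1)=Y_j(0)$ for $j\le0$, and the covariates in the model are unaffected by the policy.*

**Assumption 2 (Dynamic model).** *There are a Borel function $h$ with values in the interior of $J$ and a constant $\sigma\in(0,\infty]$ such that, writing $h_j=h(\cdot,x_j)$, for all $j\ge1$*
$$Y_j(0)=h_j(S_{j-1})+\epsilon_j,\qquad E[\epsilon_j\mid\mathcal F_{j-1}]=0,\qquad E[\epsilon_j^2\mid\mathcal F_{j-1}]\le\sigma^2 .$$
*The same function $h$ gives the conditional mean before the intervention.*

For $J=\mathbb R$ and $\sigma=\infty$, these are Assumptions 3 and 4 of CLM. We read their zero-mean errors as having zero conditional mean, as their proof does. They state explicitly that the error distribution may change after the intervention. A smaller $J$ or a finite $\sigma$ is optional information that can tighten the bounds.

Like CLM, we take $h$ to be identified from the pre-intervention data. This holds, for instance, if $h$ is continuous and its arguments have full support. If several functions $h$ fit the data, the identified set is the union of the sets below.

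The last assumption is used only in Theorem 3.

**Assumption 3 (Predictable effects up to date $n$).** *For $1\le j\le n$, the effect $\Delta_j$ is $\mathcal F_{j-1}$-measurable.*

Effects may vary across units and dates, and may depend on covariates and past outcomes. They may not depend on the current shock or on further unobserved variables. Constant effects, as in a partially linear model, are a special case.

### 2.2 Causal estimands

**Definition 1.** *The counterfactual mean and the individual effect at horizon $k$ are*
$$\mu_k=E[Y_k(0)\mid Z],\qquad \tau_k=Y_k(1)-\mu_k .$$
*The average treatment effect (ATE) is the mean of $\tau_k$ over the $N$ units. A conditional average treatment effect (CATE) is its mean over a subgroup. The identified set $\Theta_k(z)$ consists of the values of $\mu_k$ at $Z=z$ that are compatible with the distribution of the data and with Assumptions 1 and 2.*

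These are the estimands of CLM, except that we condition on all covariates entering $h_1,\dots,h_k$.

For $m$ in the interior of $J$, let $\mathcal Q(m)$ be the set of finitely supported laws on $J$ with mean $m$ and variance at most $\sigma^2$.

**Definition 2.** *Fix $k$ and $z$. Put $\overline v_k(s)=\underline v_k(s)=v_k(s)=s_1$ and, for $j=k,\dots,1$,*
$$\overline v_{j-1}(s)=\sup_{Q\in\mathcal Q(h_j(s))}\int\overline v_j(y,s^-)\,Q(dy),\qquad
\underline v_{j-1}(s)=\inf_{Q\in\mathcal Q(h_j(s))}\int\underline v_j(y,s^-)\,Q(dy),$$
$$v_{j-1}(s)=v_j(h_j(s),s^-).$$

The number $v_0(S_0)$ is the recursive forecast, obtained by iterating $h$ with all errors set to zero. Since $\mathcal Q(m)$ contains the point mass at $m$, we have $\underline v_j\le v_j\le\overline v_j$. The integrals are therefore well defined even when the bounds are infinite. For $\sigma=\infty$, each step takes a concave or convex envelope in the most recent outcome.

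**Theorem 1 (Sharp identified set).** *Under Assumptions 1 and 2, $\Theta_k(z)$ is an interval with endpoints $\underline v_0(S_0)$ and $\overline v_0(S_0)$. It is closed if $J$ is compact and $h$ is continuous in $s$. The identified set for the ATE, or for a CATE, is the average over the relevant units of the intervals $Y_k(1)-\Theta_k(Z)$.*

*Proof.* Let $\mathcal M_j(s)$ be the set of laws of $(Y_{j+1}(0),\dots,Y_k(0))$ that satisfy Assumption 2 starting from $S_j=s$.

*Step 1: the data do not restrict $\mathcal M_0$.* Given a kernel $z\mapsto P_z\in\mathcal M_0(S_0)$, draw the untreated path from $P_Z$, independently of the data given $Z$, and set later errors to zero. This leaves the data unchanged and satisfies both assumptions. Hence $\Theta_k(z)=\{E_PY_k(0):P\in\mathcal M_0(S_0)\}$. The law can be chosen separately at each unit's value of $Z$, which gives the statement on averages.

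*Step 2: the endpoints.* We show by backward induction that the supremum of $E_PY_k(0)$ over $\mathcal M_j(s)$ is $\overline v_j(s)$, and that finitely supported laws approach it. For $j=k-1$, every such mean equals $h_k(s)=\overline v_{k-1}(s)$.

Suppose the claim holds for $j$, and take $P\in\mathcal M_{j-1}(s)$. Let $Q$ be the law of $Y_j(0)$, and let $w(y)=E_P[Y_k(0)\mid Y_j(0)=y]$. For $y$ in a Borel set $B$ with $Q(B)=1$, the conditional law of the remaining outcomes belongs to $\mathcal M_j(y,s^-)$. Thus $w(y)\le\overline v_j(y,s^-)$ on $B$.

By Richter's (1957) theorem, for any probability measure and finitely many integrable functions there is a finitely supported probability measure with the same integrals. Apply it on $B$ to $y$, to $w(y)$ and, if $\sigma<\infty$, to $y^2$. The resulting law $Q'$ lies in $\mathcal Q(h_j(s))$, and
$$E_PY_k(0)=\int w\,dQ'\le\int\overline v_j(y,s^-)\,Q'(dy)\le\overline v_{j-1}(s).$$
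Conversely, take any $Q\in\mathcal Q(h_j(s))$ and attach a finitely supported continuation to each of its atoms. By the induction hypothesis, the resulting means approach $\int\overline v_j(y,s^-)\,Q(dy)$. This proves the claim. The infimum is symmetric.

*Step 3: the values in between.* Assumption 2 says that $E[g\epsilon_j]=0$ and, if $\sigma<\infty$, that $E[g(\epsilon_j^2-\sigma^2)]\le0$, for all bounded functions $g\ge0$ of the past. These restrictions are linear in $P$. Thus $\mathcal M_0(S_0)$ is convex and $\Theta_k(z)$ is an interval. If $J$ is compact and $h$ is continuous, continuous $g$ suffice. Then $\mathcal M_0(S_0)$ is weakly compact and the interval is closed. ∎

The same proof gives sharp bounds on a temporal average $\sum_jw_j\mu_j$. One starts from $\overline v_k=\underline v_k=0$ and adds $w_jy$ to the integrand at step $j$.

We next ask when the interval collapses to a point.

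**Lemma 1.** *Let $m$ be in the interior of $J$. Every $y\in J$ is an atom of some law in $\mathcal Q(m)$. A function $f:J\to\mathbb R$ has the same integral under all laws in $\mathcal Q(m)$ if and only if it is affine.*

*Proof.* For $y'<m<y$ in $J$, take the law on $\{y',y\}$ with mean $m$. Mixing it with enough mass at $m$ gives an element of $\mathcal Q(m)$, which proves the first claim. If the integral of $f$ under this law is $f(m)$, then
$$\frac{f(y)-f(m)}{y-m}=\frac{f(m)-f(y')}{m-y'} .$$
Since $y$ and $y'$ are arbitrary, all these slopes coincide and $f$ is affine. The converse is immediate. ∎

**Theorem 2 (Point identification).** *Under Assumptions 1 and 2, $\tau_k$ is point identified at $Z=z$ if and only if, for every $j=1,\dots,k-1$ and all $y_1,\dots,y_{j-1}\in J$, the function*
$$y\mapsto v_j(y,y_{j-1},\dots,y_1,S_0)$$
*is affine on $J$, where the argument is truncated to its first $L$ entries. In that case $\tau_k=Y_k(1)-v_0(S_0)$.*

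*Proof.* We claim that $\underline v_{j-1}(s)=\overline v_{j-1}(s)$ if and only if

1. $\underline v_j(y,s^-)=\overline v_j(y,s^-)$ for all $y\in J$, and
2. $v_j(\cdot,s^-)$ is affine.

Sufficiency is clear. For necessity, every $Q\in\mathcal Q(h_j(s))$ satisfies
$$\underline v_{j-1}(s)\le\int\underline v_j\,dQ\le\int v_j\,dQ\le\int\overline v_j\,dQ\le\overline v_{j-1}(s).$$
If the extremes agree, all five terms are equal and finite. The two parts of Lemma 1 then give the two conditions. Apply the claim successively for $j=1,\dots,k-1$. At the last step condition 1 holds automatically, since both sides equal $h_k$. ∎

The criterion is empty for $k=1$ and holds whenever $h$ is affine in $s$. This recovers the first two clauses of CLM. It does not involve $\sigma$, so no positive bound on the variance can restore point identification. Moreover, whenever the effect is point identified, the plain recursive forecast is already correct.

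For non-linear $h$, Assumption 5 of CLM writes $Y_k(0)$ as a function $g_k$ of $Z$ and of the earlier counterfactual means, plus a zero-mean error. If that error is the $k$-step forecast error, the assumption holds in every model, with $g_k$ the conditional mean itself. It therefore cannot shrink $\Theta_k$. Identification also fails under a much stricter reading, in which that error must be $\epsilon_k$ itself and all errors must share one marginal law.

**Example 1.** Take $h(y)=\sin y$, one lag, no covariates and two treated periods. Let $f=\frac12\delta_0+\frac14\delta_\pi+\frac14\delta_{-\pi}$. Start the process from a standard normal variable at some date before 0, so that $h$ is identified among continuous functions. Draw all errors except $\epsilon_1$ from $f$, independently of the past. Then $\mu_1=\sin Y_0$ is symmetric and almost surely non-zero. Consider two populations with the same observed data.

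- In population A, $\epsilon_1=0$ if $\mu_1>0$, and $\epsilon_1=\pm\pi$ with equal probabilities if $\mu_1<0$.
- In population B, the two cases are interchanged.

In both, the errors are martingale differences with marginal law $f$. Since $\sin(\mu_1\pm\pi)=-\sin\mu_1$ and $|\mu_1|\le1$,
$$Y_2(0)=|\sin\mu_1|+\epsilon_2\quad\text{in A},\qquad Y_2(0)=-|\sin\mu_1|+\epsilon_2\quad\text{in B}.$$
Both populations satisfy all the assumptions of CLM, with $g_2=\pm|\sin\mu_1|$. Yet $\tau_2$ differs between them by $2|\sin\mu_1|>0$ for almost every unit, and so the ATE differs too.

What is missing is the conditional law of the post-intervention errors. The time series literature borrows it from the past. The next result obtains it from the treated outcomes instead. Let $\mathcal G_j=\sigma(Z,Y_1(1),\dots,Y_j(1))$ be the observed history, and define
$$u_j=Y_j(1)-E[Y_j(1)\mid\mathcal G_{j-1}],\qquad \widetilde Y_j=h_j(\widetilde S_{j-1})+u_j,\qquad\widetilde S_j=(\widetilde Y_j,\widetilde S_{j-1}^-),$$
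with $\widetilde S_0=S_0$. All of these are determined by the data and their distribution.

**Theorem 3 (Identification for every $h$).** *Under Assumptions 1 and 2, $\widetilde Y_j=Y_j(0)$ almost surely for all $j\le n$ if and only if Assumption 3 holds up to date $n$. In that case the realized effects $\Delta_1,\dots,\Delta_n$ are identified and, for every $k\le n+1$,*
$$\tau_k=Y_k(1)-E[h_k(\widetilde S_{k-1})\mid Z].\tag{1}$$
*Formula (1) also holds under the weaker condition that $(u_1,\dots,u_{k-1})$ and $(\epsilon_1,\dots,\epsilon_{k-1})$ have the same law given $Z$.*

*Proof.* Suppose that $\mathcal G_{j-1}=\mathcal F_{j-1}$ up to null sets and that $\widetilde S_{j-1}=S_{j-1}$. Both hold for $j=1$. From $Y_j(1)=h_j(S_{j-1})+\Delta_j+\epsilon_j$ we get
$$\widetilde Y_j-Y_j(0)=u_j-\epsilon_j=\Delta_j-E[\Delta_j\mid\mathcal F_{j-1}].$$
This vanishes exactly when $\Delta_j$ is $\mathcal F_{j-1}$-measurable. When it does, $Y_j(1)$ and $Y_j(0)$ differ by a function of the common past, so $\mathcal G_j=\mathcal F_j$. Induction proves the equivalence.

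Finally, $\mu_k=E[h_k(S_{k-1})\mid Z]$. The states $S_{k-1}$ and $\widetilde S_{k-1}$ are obtained by applying the same map to $(Z,\epsilon_1,\dots,\epsilon_{k-1})$ and to $(Z,u_1,\dots,u_{k-1})$. Equality of the conditional laws therefore gives (1). ∎

### 2.3 Estimators

Let $\widehat h$ be any learner trained on the pre-intervention data. Substituting it into Definition 2 estimates the bounds. Using it together with residuals $\widehat u_j$ from the treated periods estimates $\widetilde Y_j$. One inequality controls both procedures.

**Proposition 1.** *Let $J=\mathbb R$ and $|h_j(s)-h_j(s')|\le\sum_\ell\kappa_\ell|s_\ell-s'_\ell|$. Put $\omega_0=1$ and $\omega_n=\sum_{\ell\le\min(n,L)}\kappa_\ell\,\omega_{n-\ell}$. Start two paths from $S_0$. Let $y_j$ be driven by $h$ and errors $\eta_j$, and let $\widehat y_j$ be driven by $\widehat h$ and errors $\widehat\eta_j$, with states $\widehat s_j$. Then*
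$$|\widehat y_k-y_k|\le\sum_{j=1}^k\omega_{k-j}\Big(|\widehat h_j(\widehat s_{j-1})-h_j(\widehat s_{j-1})|+|\widehat\eta_j-\eta_j|\Big).\tag{2}$$

*Proof.* The gap $d_j=|\widehat y_j-y_j|$ is zero for $j\le0$. For $j\ge1$ it is at most $\sum_\ell\kappa_\ell d_{j-\ell}$ plus the $j$th bracket in (2). Iterate this inequality. ∎

On the real line, the admissible error laws do not depend on $h$. Using the same errors in (2) shows that, if $\sup|\widehat h-h|\le\delta$, each estimated endpoint is within $\delta\sum_{n<k}\omega_n$ of the true one, or both are infinite. A uniform confidence band for $h$ thus gives simultaneous confidence sets for all individual and average effects.

Taking instead $\widehat h=h$ and setting the date-$k$ errors to zero bounds the bias of (1) when Assumption 3 fails. The bias is at most $\sum_{j<k}\omega_{k-j}E[\,|u_j-\epsilon_j|\mid Z]$.

## 3 The identification horizon

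We now maintain only Assumptions 1 and 2, and ask for how long identification can last. Let $\mathcal X$ be a set of covariate values. For a given unit with time-invariant covariates, it is a single point.

**Definition 3.** *The model is identified through horizon $k$ if $\tau_1,\dots,\tau_k$ are point identified for every $S_0\in J^L$ and every sequence of covariate values in $\mathcal X$.*

Let $\mathcal A$ be the space of functions on $J^L$ that are affine in $s_1$ when the other coordinates are fixed. Put $e_\ell(s)=s_\ell$ and $(K_xf)(s)=f(h(s,x),s^-)$. Since $v_j=K_{x_{j+1}}\cdots K_{x_k}e_1$, Theorem 2 shows that the model is identified through horizon $k$ if and only if
$$K_{x_1}\cdots K_{x_n}e_1\in\mathcal A\quad\text{for all }n\le k-1\text{ and }x_1,\dots,x_n\in\mathcal X.\tag{3}$$
With time-invariant covariates, write $\Phi(s)=(h(s),s^-)$ and $V_n=e_1\circ\Phi^n$. Then (3) reads $V_1,\dots,V_{k-1}\in\mathcal A$.

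### 3.1 Departures from linearity

One might expect that only linear models are identified at all horizons. This is false.

**Example 2.** On $J=(0,\infty)$, take $h(s)=s_1s_3/s_2$. Then $V_1=h$, $V_2=s_3$, $V_3=s_2$ and $V_4=s_1$, after which the sequence repeats. Every $V_n$ belongs to $\mathcal A$.

**Example 3.** On $J=\mathbb R$, take $h(s)=s_1\varphi(s_2)\varphi(-s_3)$, where $\varphi\not\equiv0$ is smooth, bounded and zero on $(-\infty,0]$. Then $V_1\in\mathcal A$. The function $V_2$ contains the factor $\varphi(s_2)\varphi(-s_2)=0$, so $V_n=0$ for all $n\ge2$.

### 3.2 General models

A converse to the linear result nevertheless holds, and it needs no regularity.

**Theorem 4 (Finite determination).**

*(a) For any $h$, identification through horizon $2^L$ implies identification at all horizons.*

*(b) With time-invariant covariates, the model is identified at all horizons if and only if*
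$$F\circ\Phi=AF$$
*for a constant matrix $A$ and a map $F:J^L\to\mathbb R^{2^L}$ whose components lie in $\mathcal A$ and include $e_1$. In that case $E[F(S_j)\mid\mathcal F_{j-1}]=AF(S_{j-1})$, so the outcome is a coordinate of a linear vector autoregression.*

*(c) With time-invariant covariates, $J$ open and $h$ real-analytic, the threshold $2^L$ in (a) can be replaced by $L(L+1)/2+1$.*

*(d) Both thresholds are the best possible for $L\le2$. For every $L\ge3$, some real-analytic model is identified through a horizon of at least $L(L-2)/4$, but not at all horizons.*

The proof is in Supplemental Appendix A. The idea behind (a) is that, on $\mathcal A$, any error law can be replaced by signed weights on two fixed outcome values. After $L$ steps, only $2^L$ states remain.

### 3.3 Real-valued outcomes

For the models most often fitted in practice, the converse is exact. Consider the condition
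$$|h(s,x)-h(s',x)|\le c_x(1+\|s-s'\|)\quad\text{for all }s,s'\in\mathbb R^L.\tag{4}$$
It covers Lipschitz functions, bounded functions and their sums. In particular, it covers linear learners, random forests, boosted trees and ReLU networks.

**Theorem 5 (Necessity of linearity).** *Let $J=\mathbb R$.*

*(a) Under (4), and for $1\le k\le L+1$, the model is identified through horizon $k$ if and only if*
$$h(s,x)=\sum_{\ell<k}a_\ell(x)s_\ell+b(s_k,\dots,s_L,x)\quad\text{for all }x\in\mathcal X.\tag{5}$$
*In particular, it is identified through horizon $L+1$, or equivalently at all horizons, if and only if $h$ is affine in $s$.*

*(b) With time-invariant covariates, a polynomial model is identified through horizon $\lfloor L\log_2(2L)\rfloor+1$ if and only if it is affine.*

*Proof.* We prove (a) here and (b) in Supplemental Appendix B. Put $\mu_j=Y_j(0)$ for $j\le0$. Under (5), for $j\le k$,
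$$\mu_j=\sum_{\ell<k}a_\ell(x_j)\mu_{j-\ell}+b(Y_{j-k}(0),\dots,Y_{j-L}(0),x_j).$$
All arguments of $b$ are observed, so $\mu_1,\dots,\mu_k$ are identified.

For necessity we use induction on $k$, the case $k=1$ being trivial. Suppose that (5) holds for some $k\le L$ and that the model is identified through horizon $k+1$. Write $x=x_{k+1}$ and $r=(Y_0(0),\dots,Y_{k+1-L}(0))\in\mathbb R^{L-k}$. Then
$$\mu_{k+1}=\sum_{\ell<k}a_\ell(x)\mu_{k+1-\ell}+E[b(Y_1(0),r,x)\mid Z].$$
Every $\mu$ in this equation is identified. The last expectation is therefore the same for every law of $Y_1(0)$ in $\mathcal Q(h_1(S_0))$. By Lemma 1, $b(y,r,x)=a(r,x)y+b'(r,x)$, and this holds for all $r$ and $x$. By (4), the difference $b(y,r,x)-b(y,r',x)$ is bounded in $y$. Hence $a(r,x)$ does not depend on $r$, which gives (5) for $k+1$. ∎

Under (4), identification therefore lasts exactly up to the first lag that enters non-linearly. The threshold $L+1$ cannot be lowered, as $h(s)=\sin s_L$ shows. By Example 3, condition (4) cannot be replaced by smoothness and linear growth.

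## 4 Applications

**Bounded learners.** Let $J=\mathbb R$ and $\sigma=\infty$, and let $h$ be bounded, as tree ensembles are. A law with a given mean can put almost all its mass on any point, by placing the remainder far away. Each step of Definition 2 thus reduces to a plain supremum or infimum, and
$$\overline v_0(S_0)=\sup_{y_1,\dots,y_{k-1}}h_k(y_{k-1},\dots,y_1,S_0),$$
with the argument truncated to $L$ entries. The lower endpoint is the corresponding infimum. The dynamics give no information beyond the range of $h_k$ over the unobserved lags.

**The simulation design of CLM.** Their non-linear design has $h(s,x)=\sin(\phi s_1+x'\beta)$ with $\phi\ne0$. Each level set of $h_k$ is unbounded in both directions, so $Y_{k-1}(0)$ can be supported on it with any prescribed mean. Hence $\Theta_k(z)=[-1,1]$ for every $k\ge2$ and every $z$. Their simulations draw independent Gaussian errors with a fixed variance, a restriction that their identification argument does not impose.

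**A threshold model with bounded variance.** Let $h(y)=\alpha y+\beta|y|$ with $\beta>0$, let $\sigma<\infty$, and put $m=h(Y_0(0))$. Jensen's inequality gives $|m|\le E[\,|Y_1(0)|\mid Z]\le\sqrt{m^2+\sigma^2}$. The bounds are attained by the point mass at $m$ and by the law on $\pm\sqrt{m^2+\sigma^2}$ with mean $m$. Therefore
$$\Theta_2(z)=\Big[\alpha m+\beta|m|,\ \ \alpha m+\beta\sqrt{m^2+\sigma^2}\Big].$$
The width is $\beta\sigma$ at the threshold and at most $\beta\sigma^2/(2|m|)$ elsewhere. A variance bound cannot give point identification, but it can give a narrow interval.

## 5 Conclusions

A stable one-step model determines an interval for each multi-step effect, and we have found that interval and the condition under which it is a point. For the usual learners, a point requires linearity in every lag that falls after the intervention. Otherwise the researcher can report the bounds or add information on the errors, for example through predictable effects.

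Three questions remain open. For models that are not analytic, the optimal threshold in Theorem 4 lies between order $L^2$ and $2^L$. For analytic models, our upper and lower bounds differ by a factor of about two. Finally, we do not know whether a non-affine function that is analytic on all of $\mathbb R^L$ can be identified at all horizons.

# Supplemental Appendix

## A Proof of Theorem 4

**Part (a).** Fix two distinct points $c_0,c_1\in J$, and put $C=\{c_0,c_1\}$ and $d=2^L-1$. Define linear operators
$$(R_xf)(s)=(1-\theta)f(c_0,s^-)+\theta f(c_1,s^-),\qquad\theta=\frac{h(s,x)-c_0}{c_1-c_0}.$$
The weight $\theta$ need not lie in $[0,1]$. We have $R_x1=1$, $R_xe_{\ell+1}=e_\ell$, and $R_xf=K_xf$ for $f\in\mathcal A$. Call a product of $n$ operators $R_x$ a word of length $n$. Let $E_n$ be the span of the constant 1 and of all words of length at most $n$ applied to $e_L$. Then
$$E_{n+1}=E_0+\sum_xR_xE_n.\tag{6}$$

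Assume identification through horizon $d+1=2^L$. By (3) and induction on $n$,
$$R_{x_1}\cdots R_{x_n}e_1=K_{x_1}\cdots K_{x_n}e_1\in\mathcal A\qquad(n\le d).$$
Words of length at most $L-1$ send $e_L$ to coordinate functions, and those of length $L-1$ send it to $e_1$. Hence $E_{d+L-1}\subseteq\mathcal A$.

Now restrict all functions to $C^L$. The restriction of $R_xf$ depends only on that of $f$. By (6), once two consecutive restricted spaces agree, all later ones agree. The restriction of $E_0$ has dimension 2, and all the restrictions have dimension at most $2^L=d+1$. Therefore $E_d$ and $E_{d-1}$ have the same restriction. For each $f\in E_d$, choose $f'\in E_{d-1}$ such that $f-f'$ vanishes on $C^L$.

If a function vanishes on $C^i\times J^{L-i}$ with $i\ge1$, its image under $R_x$ vanishes on $C^{i-1}\times J^{L-i+1}$. So for any word $W$ of length $L-1$, the function $W(f-f')$ vanishes on $C\times J^{L-1}$. It also belongs to $E_{d+L-1}\subseteq\mathcal A$. An affine function with two zeros is zero, and hence
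$$Wf=Wf'\in E_{d+L-2}.\tag{7}$$
It follows that $E_{d+L-1}=E_{d+L-2}$, so this space is invariant under every $R_x$. It lies in $\mathcal A$, so it is also invariant under every $K_x$. Since it contains $e_1$, condition (3) holds for all $k$.

**Part (b).** There is now a single operator $R$. If the model is identified at all horizons, apply (7) with $f=R^de_L$ and $W=R^{L-1}$. This shows that $V_d$ is a linear combination of $1,V_0,\dots,V_{d-1}$. The map $F=(1,V_0,\dots,V_{d-1})$ has $2^L$ components, all in $\mathcal A$, and $V_n\circ\Phi=V_{n+1}$. Hence $F\circ\Phi=AF$ for a constant matrix $A$.

Conversely, given such $F$ and $A$, each $V_n$ is a component of $A^nF$ and therefore lies in $\mathcal A$. Finally, $F$ is affine in its first argument, so
$$E[F(S_j)\mid\mathcal F_{j-1}]=F(\Phi(S_{j-1}))=AF(S_{j-1}).$$

**Part (c).** Constant $h$ is trivial. Otherwise, after dropping unused final lags, we may assume $\partial_Lh\not\equiv0$. The Jacobian determinant of $\Phi$ is $\pm\partial_Lh$, so the image of $\Phi$ contains an open set. Composition with $\Phi$ is therefore injective on the analytic functions on $J^L$. These form an integral domain, and composition extends to its field of fractions $\mathbb K$.

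For $t\ge0$, define the symmetric matrices
$$H_t=(D\Phi^t)^\top\,\big((\nabla^2h)\circ\Phi^t\big)\,D\Phi^t .$$
Write $V_{1-\ell}=e_\ell$ for $1\le\ell\le L$. Differentiating $V_{t+1}=h(V_t,\dots,V_{t-L+1})$ twice in $s_1$ gives
$$\partial_1^2V_{t+1}=(H_t)_{11}+\sum_{\ell=1}^L\big((\partial_\ell h)\circ\Phi^t\big)\,\partial_1^2V_{t+1-\ell}.$$
By induction, $V_1,\dots,V_n\in\mathcal A$ if and only if $(H_t)_{11}\equiv0$ for $t=0,\dots,n-1$.

Let $n=L(L+1)/2$ and assume identification through horizon $n+1$. Then $H_0,\dots,H_{n-1}$ are symmetric matrices with zero $(1,1)$ entry. Such matrices form a space of dimension $n-1$ over $\mathbb K$. Hence $H_t=\sum_{i<t}f_iH_i$ for some $t\le n-1$ and some $f_i\in\mathbb K$.

The chain rule gives $H_{i+1}=(D\Phi)^\top(H_i\circ\Phi)\,D\Phi$ for all $i$. Thus
$$H_{t+1}=\sum_{i<t}(f_i\circ\Phi)\,H_{i+1},$$
and by induction every later matrix lies in the $\mathbb K$-span of $H_0,\dots,H_{t-1}$. All their $(1,1)$ entries vanish, so every $V_j$ lies in $\mathcal A$.

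**Part (d).** For $L=1$, both thresholds equal 2, and any non-affine $h$ is identified at horizon 1 but not through horizon 2. For $L=2$, both equal 4. On $J=(0,\infty)$, the model $h=s_1/s_2$ has $V_1=s_1/s_2$, $V_2=1/s_2$ and $V_3=1/s_1$. It is identified through horizon 3 but not through horizon 4.

For $L\ge3$, put $a=\lfloor(L-1)/2\rfloor$ and $b=a+1$, so that $a+b\le L$. On $J=(0,\infty)$, take the multiplicative seasonal model
$$h(s)=\frac{s_as_b}{s_{a+b}}.$$
Taking logarithms shows that $V_n$ is $s_1^{\psi_n}$ times a positive function of the other coordinates, where
$$\sum_{n\ge0}\psi_n\zeta^n=\frac1{(1-\zeta^a)(1-\zeta^b)}.$$
Thus $\psi_n$ counts the representations $n=ia+jb$ with integers $i,j\ge0$. Since $a$ and $b$ are coprime, $\psi_n\in\{0,1\}$ for $n<ab$, while $\psi_{ab}=2$. The model is identified through horizon $ab\ge L(L-2)/4$, but not through horizon $ab+1$. ∎

## B Proof of Theorem 5(b)

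Affine models are identified at all horizons, so suppose that $h$ has degree at least 2.

*Step 1: leading parts.* Consider $\max_\alpha\sum_\ell\alpha_\ell\lambda^{-\ell}$, where the maximum is over the monomials $s^\alpha$ of $h$. This is continuous in $\lambda$, is at least 2 at $\lambda=1$, and tends to zero as $\lambda\to\infty$. Choose $\lambda>1$ at which it equals 1. A monomial of degree at least 2 contributes at least $2\lambda^{-L}$, so $\lambda^L\ge2$.

Give $s_\ell$ the weight $\lambda^{-\ell}$. Let $g$ be the part of $h$ of weight 1, and let $s_r$ be the last variable on which $g$ depends. Define
$$G_1=g,\qquad G_{n+1}=G_n(g,s_1,\dots,s_{r-1}).$$
This substitution has Jacobian determinant $\pm\partial_rg\not\equiv0$, so no $G_n$ is zero. Each component of $\Phi$ has top weight $\lambda$ times the weight of the variable it replaces. By induction, $G_n$ is therefore the part of $V_n$ of highest weight, and that weight is $\lambda^{n-1}$. In particular, $V_n\in\mathcal A$ implies $G_n\in\mathcal A$.

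*Step 2: a bound on the weight.* For a polynomial $P$ and $0\le j\le r$, let $D_j(P)$ be the largest value of $\sum_{\ell\le j}\alpha_\ell\lambda^{-\ell}$ over its monomials, with $D_j(0)=-\infty$. The map $D_j$ is additive on products, is non-negative on non-zero polynomials, and does not increase under differentiation.

Suppose $G_n\in\mathcal A$, and write $G_n=s_1a(s_2,\dots,s_r)+b(s_2,\dots,s_r)$. Regarding $a$ and $b$ as polynomials in $s_1,\dots,s_{r-1}$, we have
$$G_{n+1}=ag+b,\qquad\partial_rG_{n+1}=a\,\partial_rg .$$
The second identity gives $D_j(a)\le D_j(G_{n+1})$. Since $D_j(g)\le1$, the first then gives $D_j(b)\le D_j(G_{n+1})+1$. Shifting the variables back multiplies their weights by $\lambda^{-1}$, so
$$D_{j+1}(G_n)\le\lambda^{-1}\big(1+D_j(G_{n+1})\big)\qquad(0\le j<r).$$
If $G_n,\dots,G_{n+r-1}$ all lie in $\mathcal A$, we can iterate this inequality down to $D_0(G_{n+r})=0$. This yields
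$$\lambda^{n-1}=D_r(G_n)\le\lambda^{-1}+\dots+\lambda^{-r}\le L/\lambda .$$
Hence $2^{n/L}\le\lambda^n\le L$, that is, $n\le L\log_2L$.

*Step 3: conclusion.* Take $n=\lfloor L\log_2L\rfloor+1$. By Steps 1 and 2, one of $V_n,\dots,V_{n+L-1}$ lies outside $\mathcal A$. By (3), the model is not identified through horizon $n+L=\lfloor L\log_2(2L)\rfloor+1$. ∎
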